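\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sym}{\mathbf{Sym}}
\DeclareMathOperator{\AST}{ASTZ}
\DeclareMathOperator{\CSSPP}{CSSPP}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Arbitrarily Many Equidistributed Statistics\\ on Alternating Sign Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a theorem of Fischer, H\"ongesberg found four statistics on alternating sign trapezoids and four on column strict shifted plane partitions that are jointly equidistributed. On the plane partitions, these statistics depend on the choice of a diagonal, and only one diagonal can be recorded at a time. We construct statistics on trapezoids that correspond to many diagonals simultaneously. They count the $-1$s along certain staircases. For trapezoids with $n$ rows and a bottom row of length $l$, we obtain $l+3-\lfloor (n-2)^2/4\rfloor$ jointly equidistributed statistics whenever this number is at least five. Neither family of objects has to be decorated, and no signs occur. A reflected version of the result accounts for the multiplicities of the parts $1,2,3,\dots$.
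\end{abstract}

\section{Introduction}

Mills, Robbins and Rumsey \cite{MRR83} conjectured that three statistics on alternating sign matrices have the same joint distribution as three statistics on descending plane partitions. Behrend, Di Francesco and Zinn-Justin proved this and added a fourth pair \cite{BDZ12,BDZ13}. Fischer and Schreier-Aigner \cite{FSA23} reached $n+3$ pairs by passing to decorated objects, from which the original ones are recovered by a signed enumeration. For alternating sign trapezoids and column strict shifted plane partitions, three pairs are due to Fischer \cite{Fis19} and a fourth to H\"ongesberg \cite{HonA}. We show that these two families, without any decoration, carry a number of jointly equidistributed statistics that grows linearly with the width of the trapezoid.

We first recall the objects and the known statistics.

\begin{definition}
Let $n\ge1$ and $l\ge2$. An \emph{$(n,l)$-alternating sign trapezoid} is an array $A=(a_{i,j})$, where $1\le i\le n$ and $i\le j\le 2n+l-1-i$, with entries in $\{-1,0,1\}$ and the following properties. All partial row sums from the left and all partial column sums from the top lie in $\{0,1\}$, every row has sum $1$, and the $l-2$ \emph{central} columns $n+1,\dots,n+l-2$ have sum $0$.
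\end{definition}

We write $\AST_{n,l}$ for the set of these arrays. A \emph{$1$-column} is a column with sum $1$, and a \emph{$10$-column} is a $1$-column with bottom entry $0$. The first $n$ columns are called \emph{left} and the last $n$ columns \emph{right}. We put
\begin{align*}
\mu(A)&\coloneqq\#\text{ entries $-1$}, & r(A)&\coloneqq\#\text{ left $1$-columns},\\
p(A)&\coloneqq\#\text{ left $10$-columns}, & q(A)&\coloneqq\#\text{ right $10$-columns},
\end{align*}
and $\inv(A)\coloneqq\sum_{i<i',\,j\ge j'}a_{i,j}a_{i',j'}$.

\begin{definition}
A \emph{column strict shifted plane partition} of shape $\lambda_1>\dots>\lambda_m>0$, where $m\ge0$, is an array $\pi=(\pi_{i,j})$ of positive integers, $1\le i\le m$ and $i\le j<i+\lambda_i$, with weakly decreasing rows and strictly decreasing columns. It has \emph{class} $k$ if $\pi_{i,i}=\lambda_i+k$ for all $i$.
\end{definition}

Let $\CSSPP_{n,l-1}$ consist of those of class $l-1$ whose rows have at most $n$ parts. For $\pi\in\CSSPP_{n,l-1}$ and $1\le d\le l-1$, we put
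\begin{align*}
\mu_d(\pi)&\coloneqq\#\text{ parts with $2\le\pi_{i,j}\le j-i+l-1$ and $\pi_{i,j}\ne j-i+d$},\\
p_d(\pi)&\coloneqq\#\text{ parts with $\pi_{i,j}=j-i+d$},\\
q_d(\pi)&\coloneqq\#\text{ parts equal to $d$},\\
r(\pi)&\coloneqq\#\text{ rows},\\
\inv(\pi)&\coloneqq\tbinom n2-\#\text{ parts with $\pi_{i,j}>1$ and $j>i$}.
\end{align*}
In the lattice path model of Section~\ref{sec:csspp}, $p_d$ counts the horizontal steps that end on the $d$th diagonal.

The main theorem of \cite{HonA} states, for each single $d\in\{1,\dots,l-1\}$, that $(\mu,r,p,q)$ on $\AST_{n,l}$ is distributed like $(\mu_d,r,p_d,q_1)$ on $\CSSPP_{n,l-1}$. (It also covers $l=1$ and $d=0$ by means of signed weights; we do not treat these cases.) A bijective proof for $r=1$ is given in \cite{HonB}. Thus each of $p_1,\dots,p_{l-1}$ is matched with one and the same statistic $p$, and it is natural to ask what corresponds to several of them at once. Our answer uses the following notions.

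\begin{definition}\label{def:level}
Let $A\in\AST_{n,l}$. An \emph{osculation} is an entry $0$, not last in its row, such that the entries above it and the entries to its left both sum to $1$. If $a_{i,j}$ is an osculation or equals $-1$, its \emph{level} is
\[
j-n+r(A)-\sum_{i'<i,\;j'\le j}a_{i',j'}.
\]
A positive integer is \emph{open} if it is not the level of an osculation. Let $\gamma_1<\gamma_2<\cdots$ be the open integers. For $e\ge1$, we define
\[
\kappa_e(A)\coloneqq\#\text{ entries $-1$ of level $\gamma_e$},
\]
and we let $\bar\kappa_e(A)$ be the value of $\kappa_e$ on the left--right reflection of $A$.
\end{definition}

Figure~\ref{fig:ex} gives an example.

\begin{figure}[ht]
\[
\begin{array}{ccccccccccc}
0&0&0&0&1&0&0&0&0&0&0\\
 &0&0&1&-1&1&0&0&0&0& \\
 & &1&\mathbf{0}&0&-1&0&0&1& & \\
 & & &0&0&0&0&1& & &
\end{array}
\]
\caption{A $(4,5)$-alternating sign trapezoid with $r=2$. Its only osculation, in bold, has level $1$, so $\gamma_1=2$ and $\gamma_2=3$. Both $-1$s have level $2$, hence $\kappa_1=2$ and $\kappa_2=0$.}
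\label{fig:ex}
\end{figure}

\begin{theorem}\label{thm:main}
Let $0\le m\le n$ and $0\le K\le l-2$, and let $d_0,\dots,d_K\in\{1,\dots,l-1\}$ be distinct. If $K\ge1$, assume that
\begin{equation}\label{eq:hyp}
l\ge K+2+(m-2)(n-m).
\end{equation}
Then $(\mu,q,\inv,p,\kappa_1,\dots,\kappa_K)$ on $\{A\in\AST_{n,l}\mid r(A)=m\}$ has the same distribution as
\[
(\mu_{d_0},q_1,\inv,p_{d_0},p_{d_1},\dots,p_{d_K})\quad\text{on}\quad\{\pi\in\CSSPP_{n,l-1}\mid r(\pi)=m\}.
\]
In particular, if $l\ge K+2+\lfloor(n-2)^2/4\rfloor$, then adjoining $r$ yields $K+5$ statistics with the same joint distribution on $\AST_{n,l}$ and on $\CSSPP_{n,l-1}$.
\end{theorem}

For $m\le2$ we may take $K=l-2$, so that all of $p_1,\dots,p_{l-1}$ are recorded, whatever $n$ and $l$ are. The reflected statistics describe the multiplicities of the small parts.

\begin{theorem}\label{thm:mirror}
Let $0\le m\le n$ and $0\le K<d\le l-1$. If $K\ge1$, assume that $l\ge K+2+m(n-m-2)$. Then, on the objects with $r=m$, the statistics $(\mu,p,\inv,q,\bar\kappa_1,\dots,\bar\kappa_K)$ are distributed like $(\mu_d,p_d,\inv,q_1,q_2,\dots,q_{K+1})$. The assumption holds for all $m$ if $l\ge K+2+\lfloor(n-2)^2/4\rfloor$.
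\end{theorem}

The new content of both theorems is the case $K\ge1$. The inversion number was introduced for alternating sign triangles by Ayyer, Behrend and Fischer \cite{ABF20}; we carry it along but claim no novelty for it.

One would like to record all of $p_1,\dots,p_{l-1}$ for all $n$ and $l$. We do not achieve this, and we show that \eqref{eq:hyp} cannot simply be dropped for our statistics. In the full range we are only able to record which of the $p_d$ vanish.

In Section~\ref{sec:astz}, we derive a determinant for the weighted enumeration of trapezoids. The main new step is Section~\ref{sec:cut}, where we cut a family of osculating paths along an open level. The summation that follows uses the method of \cite{Fis19,HonA}. In Section~\ref{sec:csspp}, we obtain the same determinant for the plane partitions. Section~\ref{sec:range} concerns the range not covered by \eqref{eq:hyp}.

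\section{Weighted Enumeration of Alternating Sign Trapezoids}\label{sec:astz}

\subsection{Correspondence between trapezoids and osculating paths}

We give the cell of $a_{i,j}$ the coordinates $(h,c)=(n-i,\,n+l-1-j)$ and call $h$ its \emph{height}. A step to the right decreases $c$ by one. The last cell at height $h$ is $(h,-h)$; we call it a \emph{boundary cell}.

A \emph{start} is a sequence $\Gamma=((h_k,c_k))_{1\le k\le m}$ with
\[
h_1>\dots>h_m\ge0,\qquad c_1>\dots>c_m>-h_m.
\]
Let $J$ be a set of $n-m$ nonnegative integers. We denote by $\mathcal F(\Gamma,J)$ the set of families of $m$ paths with right and up steps in the region $0\le h<n$, $c\ge-h$, subject to three conditions.
\begin{itemize}
\item Path $k$ begins at $(h_k,c_k)$.
\item The paths end in the boundary cells whose heights are not in $J$.
\item No two paths cross or share a step.
\end{itemize}
This set is empty if $h_1\ge n$ or if $J$ has an element that is at least $n$. Paths $k$ and $k+1$ may share a cell, in which path $k$ turns upwards and path $k+1$ turns right. Such a cell is an \emph{osculation}. The weight of a family has a factor
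\begin{itemize}
\item $P$ for each path whose first step is an up step,
\item $Q$ for each upward turn in a boundary cell,
\item $\alpha$ for each osculation and $M$ for each remaining upward turn,
\item $\beta$ for each pair of consecutive up steps of a path.
\end{itemize}

Given $A\in\AST_{n,l}$, join a cell to its right neighbour if the partial row sum up to and including the cell is $1$. Join it to its upper neighbour if the entries above it sum to $1$. This is the standard encoding by osculating paths, see \cite{BH95,HonB}. Let $I=\{i_1>\dots>i_m\}$ and $J$ be the sets of heights of the bottom cells of the left and the right $1$-columns, respectively. For fixed $I$ and $J$, the encoding is a bijection onto $\mathcal F(\Gamma_I,J)$, where $\Gamma_I=((i_k,l-1+i_k))_k$. The two notions of osculation agree, and the exponents of $M$, $P$ and $Q$ are $\mu(A)$, $p(A)$ and $q(A)$.

Let $\Sigma I$ denote the sum of the elements of $I$. We define $w(A)$ as $\beta^{\Sigma I}\alpha^{\Sigma J}$ times the weight of the family. To interpret this, pad $A$ with zeros to a rectangle and consider the zeros above which the column sums to $1$. Summing first over $i$ and $j'$ in the definition of $\inv(A)$, we see that $\inv(A)$ counts those with partial row sum $1$. These are the osculations, the bottom entries of the right $10$-columns, and the $\Sigma J$ added zeros below right $1$-columns. Hence the exponent of $\alpha$ in $w(A)$ is $\inv(A)-q(A)$. In the same way, the exponents of $\beta$ and $P$ together count those with partial row sum $0$. Reflecting $A$ therefore interchanges $\alpha$ with $\beta$, and $P$ with $Q$.

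We say that path $k$ is \emph{on level} $l-1-c+m-k$ when it is in column $c$. In $\mathcal F(\Gamma_I,J)$, every path begins on a level that is at most $0$, because $i_k\ge m-k$. Suppose that path $k$ leaves the cell of $a_{i,j}$ upwards. The sum $\sum_{i'<i,\,j'\le j}a_{i',j'}$ counts the paths that begin above row $i$, together with those that leave row $i$ upwards in one of the first $j$ columns. It is therefore equal to $k$. So the level in Definition~\ref{def:level} is the level of the path that turns upwards in the cell.

\subsection{Enumeration of osculating paths with prescribed start}

We work with formal power series over the field of rational functions in the weight parameters. Set
\[
E(x)=1+Mx,\qquad \sigma(x,y)=(1+\beta x)(1+My)-\alpha y,\qquad X=\frac{x}{1+\beta x},\qquad \bar X=\frac{-x}{E-\alpha x}.
\]
For a function $F$ of $x_1,\dots,x_N$, define
\[
\Omega F\coloneqq\sym\Bigl(F\prod_{1\le i<j\le N}\frac{\sigma(x_i,x_j)}{x_i-x_j}\Bigr),
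\]
where $\sym$ is the sum over all permutations of the variables. If $F$ is a power series, then so is $\Omega F$, and we denote its constant term by $\langle F\rangle$. Two properties are immediate.
\begin{itemize}
\item[(a)] If $G$ is a symmetric power series with constant term $1$, then $\langle GF\rangle=\langle F\rangle$.
\item[(b)] If $F$ is $\sigma(x_{i+1},x_i)$ times a function symmetric in $x_i$ and $x_{i+1}$, then $\Omega F=0$.
\end{itemize}
For a start $\Gamma$ and $J=\{t_1<\dots<t_{n-m}\}$, we put
\[
f^P_\Gamma=\prod_{k=1}^m\Bigl(X^{h_k}E^{c_k}\frac{1+Px}{1+\beta x}\Bigr)\Big|_{x=x_k},\qquad
g_J=\prod_{k=1}^{n-m}\Bigl(\bar X^{t_k}E^{-t_k}\frac{E-Qx}{E-\alpha x}\Bigr)\Big|_{x=x_{m+k}}.
\]
The next lemma is a variant of the operator formula for truncated monotone triangles used in \cite{Fis19,HonA}. Since we need it for arbitrary starts, we give a direct proof.

\begin{lemma}\label{lem:start}
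The generating function of $\mathcal F(\Gamma,J)$ is $\langle f^P_\Gamma\, g_J\rangle$.
\end{lemma}

\begin{proof}
We build the family row by row from the bottom. Before the row at height $h$ is filled, we keep a list of $n-h$ items, each with a function attached. In this order, they are
\begin{itemize}
\item the points $(h_k,c_k)$ with $h_k\ge h$, with function $X^{h_k-h}E^{c_k}(1+Px)/(1+\beta x)$;
\item the up steps entering the row, from left to right, with function $E^c$ for a step in column $c$;
\item the elements $t\ge h$ of $J$, with function $\bar X^{t-h}E^{-t}(E-Qx)/(E-\alpha x)$.
\end{itemize}
We call the up steps, a point with $h_k=h$ and an element $t=h$ \emph{active}, and we place the last of these in column $-h$. The active items are consecutive in the list and have columns $b_1>\dots>b_a$. Their functions take the value $1$ at $x=0$, and all other functions vanish there.

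Let $F_1,\dots,F_N$ be the functions of the list. We show by induction on $N=n-h$ that the generating function of the possible completions is $\langle\prod_iF_i(x_i)\rangle$. For $N=1$, both are $1$ if the item is active and $0$ otherwise. Let $N>1$. Since $\sigma(x,0)/x=1/X$ and $\sigma(0,x)/(-x)=1/\bar X$, setting $x_N=0$ in $\Omega\prod_iF_i(x_i)$ gives
\begin{equation}\label{eq:branch}
\Omega\Bigl(\sum_{s\text{ active}}\ \prod_{i<s}\frac{F_i}{X}(x_i)\prod_{i>s}\frac{F_i}{\bar X}(x_{i-1})\Bigr).
\end{equation}
If $a=0$, this vanishes, and the row cannot be filled because no path can end in it. So let $a\ge1$. In \eqref{eq:branch}, the inactive items already have their functions for height $h+1$, and we omit them from the notation. For the $s$th active item, the quotients by $X$ and $\bar X$ that occur are
\[
U_s=E^{b_s}\Bigl(\beta_s+\frac1x\Bigr)\quad(s<a),\qquad V_s=E^{b_s}\Bigl(\alpha_s-\frac Ex\Bigr)\quad(s>1).
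\]
Here $\beta_s=\beta$ and $\alpha_s=\alpha$, except that $\beta_1=P$ if the first active item is a point of $\Gamma$, and $\alpha_a=Q$ if $h\in J$.

The row is determined by the columns $b'_1>\dots>b'_{a-1}$ of the up steps that leave it, and these are only subject to $b_s\ge b'_s\ge b_{s+1}$. This holds whether $h\in J$ or the last path in the row ends there. The choice of $b'_s$ has weight $\beta_s$ if $b'_s=b_s$, weight $\alpha_{s+1}$ if $b'_s=b_{s+1}$, and weight $M$ otherwise. The weighted sum of $E^{b'_s}$ over these choices is
\[
\beta_sE^{b_s}+M\sum_{b_{s+1}<b<b_s}E^b+\alpha_{s+1}E^{b_{s+1}}=U_s+V_{s+1}.
\]
We exclude the coincidences $b'_{s-1}=b'_s=b_s$ by inclusion--exclusion, noting that two of them cannot involve the same index. Thus the weighted sum of $\prod_sE(x_s)^{b'_s}$ over all fillings of the row is a sum over words covering the positions $1,\dots,a-1$. Position $s$ carries $U_s$ or $V_{s+1}$, or it belongs to a domino. A domino on the positions $s-1,s$ carries $-\alpha\beta E(x_{s-1})^{b_s}E(x_s)^{b_s}$. For $1<s<a$, we have
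\[
V_s(x)U_s(y)-\alpha\beta E(x)^{b_s}E(y)^{b_s}=-\frac{E(x)^{b_s}E(y)^{b_s}}{xy}\,\sigma(y,x).
\]
In each word, find the leftmost occurrence of either a domino or a pair $VU$, and replace it by the other. By (b), the words paired in this way cancel under $\Omega$. The remaining words have the form $U\cdots UV\cdots V$, and their sum gives \eqref{eq:branch}. Taking constant terms and applying the induction hypothesis completes the proof.
\end{proof}

\subsection{Cutting along open levels}\label{sec:cut}

For power series $F,F'$ in $x_1,\dots,x_m$, we write $F\equiv F'$ if $\langle Fg_J\rangle=\langle F'g_J\rangle$ for all $J$.

\begin{lemma}\label{lem:ideal}
Let $\varphi(x)$ be a power series with constant term $1$. If $F\equiv F'$, then $F\prod_{k\le m}\varphi(x_k)\equiv F'\prod_{k\le m}\varphi(x_k)$.
\end{lemma}

\begin{proof}
We may assume $F'=0$. For a symmetric power series $H$ in $x_{m+1},\dots,x_n$, let $\Lambda(H)$ be the constant term of
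\[
\sym\Bigl(FH\prod_{i<j,\ i\le m}\frac{\sigma(x_i,x_j)}{x_i-x_j}\Bigr).
\]
It does not depend on the terms of $H$ of degree greater than $\binom n2$. For every power series $G$ in $x_{m+1},\dots,x_n$, we have $\Lambda(\Omega G)=(n-m)!\,\langle FG\rangle$, with $\Omega$ acting on these $n-m$ variables. In particular, $\Lambda(\Omega g_J)=0$ for all $J$.

By the bialternant formula, the part of lowest degree of $\Omega g_J$ is a Schur polynomial up to sign, and every Schur polynomial in $n-m$ variables occurs. Hence $\Lambda=0$, and $\langle FG\rangle=0$ for all $G$. Now take $G=g_J\prod_{k>m}\varphi(x_k)^{-1}$ and apply (a) to the factor $\prod_{k\le n}\varphi(x_k)$.
\end{proof}

The hypothesis \eqref{eq:hyp} is used only in the following lemma.

\begin{lemma}\label{lem:room}
Let $1\le K\le l-2$ and assume \eqref{eq:hyp}. In a family in $\mathcal F(\Gamma_I,J)$, no path visits a boundary cell on a level that is at most $\gamma_K$.
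\end{lemma}

\begin{proof}
Suppose that path $k$ visits $(h,-h)$ on level $\gamma=l-1+h+m-k\le\gamma_K$. At most $K$ of the integers $1,\dots,\gamma$ are open, and each of the others is the level of an osculation.

Path $i$ begins at height at least $m-i$ and ends at height at most $n-i$. It has at most $n-m$ up steps, and so at most $n-m$ osculations with path $i+1$. We use this bound for $i\le m-2$.

Path $m$ enters each of its osculations of level at most $\gamma$ by an up step on a level less than $\gamma$. There are at most $h$ such steps. For $k=m$, this is because the path is at height $h$ on level $\gamma$. For $k<m$, it is because path $m$ must end below height $h$. Altogether,
\[
\gamma\le K+\max(0,m-2)(n-m)+h\le l-2+h,
\]
which is a contradiction.
\end{proof}

Let $P_1,\dots,P_K$ and $Q_1,\dots,Q_K$ be new indeterminates, and put
\[
w_K(A)=w(A)\prod_{e=1}^K\Bigl(\frac{P_e}M\Bigr)^{\kappa_e(A)},\qquad
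\bar w_K(A)=w(A)\prod_{e=1}^K\Bigl(\frac{Q_e}M\Bigr)^{\bar\kappa_e(A)}.
\]
For sets $I$ and $J$ of $m$ and $n-m$ nonnegative integers, and power series $\varphi,\psi$ with constant term $1$, we define
\[
Z_{I,J}(\varphi,\psi)=\beta^{\Sigma I}\alpha^{\Sigma J}\Bigl\langle f^P_{\Gamma_I}\,g_J\prod_{k\le m}\varphi(x_k)\prod_{k>m}\psi(x_k)\Bigr\rangle.
\]

\begin{lemma}\label{lem:cut}
In the following sums, let $A$ run over the (possibly empty) set of trapezoids with $1$-columns given by $I$ and $J$. Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:left}
\sum_Aw_K(A)=Z_{I,J}\Bigl(\prod_{e=1}^K\frac{1+P_ex}{E},\ 1\Bigr).
\end{equation}
Under the hypotheses of Theorem~\ref{thm:mirror},
\begin{equation}\label{eq:right}
\sum_A\bar w_K(A)=Z_{I,J}\Bigl(1,\ \prod_{e=1}^K(E-Q_ex)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$ and set $\varrho_e=\prod_{k\le m}(1+P_ex_k)/E(x_k)$. For $0\le e\le K$, let $W_e(J)$ be the generating function of $\mathcal F(\Gamma_I,J)$ in which, for $1\le i\le e$, the $-1$s of level $\gamma_i$ have weight $P_i$ instead of $M$. We claim that
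\begin{equation}\label{eq:claim}
W_e(J)=\langle\varrho_1\cdots\varrho_e\,f^P_{\Gamma_I}\,g_J\rangle\qquad\text{for all }J.
\end{equation}
For $e=0$ this is Lemma~\ref{lem:start}, and for $e=K$ it gives \eqref{eq:left}.

Let $e\ge1$ and consider a family with start $\Gamma_I$. By Lemma~\ref{lem:room}, path $k$ enters level $\gamma_e$ by a right step, in a cell $(h_k,c_k)$ that is not a boundary cell. We have $c_{k+1}=c_k-1$, so path $k+1$ leaves column $c_k$ at height $h_{k+1}$. Hence $h_{k+1}\le h_k$, and equality would give an osculation of level $\gamma_e$. Since $\gamma_e$ is open, these cells form a start. We call the collection $\omega$ of the initial pieces of the paths up to these cells an \emph{$e$-prefix}, and we denote the start by $\Gamma(\omega)$.

Conversely, append to an $e$-prefix $\omega$ any family in $\mathcal F(\Gamma(\omega),J)$, for any $J$. The new piece of path $k$ lies in the quadrant $h\ge h_k$, $c\le c_k$. The old piece of path $k'$ lies in the region $h<h_k$ if $k'>k$, and in the region $c>c_k$ if $k'<k$. So an old piece and a new piece of different paths are disjoint, and we obtain a family in $\mathcal F(\Gamma_I,J)$. All its new osculations have levels greater than $\gamma_e$, so its $e$-prefix is again $\omega$. Its $-1$s of level $\gamma_e$ correspond exactly to the new pieces that begin with an up step.

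Let $w(\omega)$ be the weight of $\omega$, with the weights $P_1,\dots,P_{e-1}$ in place and without any factor for the cells of $\Gamma(\omega)$. The set of $e$-prefixes does not depend on $J$. Lemma~\ref{lem:start} gives
\[
W_{e-1}(J)=\sum_\omega w(\omega)\langle f^M_{\Gamma(\omega)}\,g_J\rangle,\qquad
W_e(J)=\sum_\omega w(\omega)\langle f^{P_e}_{\Gamma(\omega)}\,g_J\rangle.
\]
By induction, the first identity says that $\varrho_1\cdots\varrho_{e-1}f^P_{\Gamma_I}\equiv\sum_\omega w(\omega)f^M_{\Gamma(\omega)}$. We multiply this by $\varrho_e$, using Lemma~\ref{lem:ideal}. Since $\varrho_ef^M_\Gamma=f^{P_e}_\Gamma$, the second identity yields \eqref{eq:claim}.

For \eqref{eq:right}, we apply \eqref{eq:left} to the reflected trapezoids, interchanging $I$ with $J$, $\alpha$ with $\beta$ and $P$ with $Q$, and writing $Q_e$ for $P_e$. Then we reverse the order of the variables and apply to each of them the involution $x\mapsto\bar x=-x/E(x)$, which preserves constant terms. Let $\sigma'$ be $\sigma$ with $\alpha$ and $\beta$ interchanged. We have
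\begin{equation}\label{eq:mirror}
\frac{\sigma'(\bar y,\bar x)}{\bar y-\bar x}=\frac{\sigma(x,y)}{x-y},\qquad E(\bar x)=\frac1{E},\qquad\frac{\bar x}{1+\alpha\bar x}=\bar X,\qquad 1+Q\bar x=\frac{E-Qx}{E}.
\end{equation}
So the functions of the reflected trapezoids turn into $f^P_{\Gamma_I}g_J\prod_{k\le n}E(x_k)^{1-l}$, and the last product can be dropped by (a). The factor $(1+Q_e\bar x)/E(\bar x)$ equals $E-Q_ex$.
\end{proof}

\subsection{Sum over all positions of the $1$-columns}

Put $u(x,y)=1-M\beta xy$, $v(x,y)=E(x)E(y)-M\alpha xy$ and $\theta=\beta XE$. We abbreviate $u_{ij}=u(x_i,x_j)$, $\theta_i=\theta(x_i)$, and so on. The following identity is a homogeneous form of the antisymmetriser lemma used in \cite{Fis19,HonA}; see also \cite{Fis23}.

\begin{lemma}\label{lem:littlewood}
We have
\[
\Omega\Bigl(\sum_{i_1>\dots>i_m\ge0}\ \prod_{k=1}^m\frac{\theta_k^{i_k}}{1+\beta x_k}\Bigr)=\prod_{k=1}^m\frac1{u_{kk}}\prod_{1\le i<j\le m}\frac{\beta v_{ij}}{u_{ij}}.
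\]
\end{lemma}

\begin{proof}
Let $D=\sigma(x,x)$, $a=\beta xE/D$ and $b=(1+\beta x)/D$, so that $\theta=a/b$. Expanding both sides shows that
\[
\sigma(x_i,x_j)u_{ij}=D_iD_j(b_i-a_j),\qquad\beta(x_i-x_j)v_{ij}=D_iD_j(a_i-a_j),\qquad u_{kk}=(1+\beta x_k)(1-\theta_k).
\]
The assertion is therefore equivalent to
\[
Y_m\coloneqq\sym\Bigl(\sum_{i_1>\dots>i_m\ge0}\ \prod_k\theta_k^{i_k}\prod_{i<j}\frac{b_i-a_j}{a_i-a_j}\Bigr)=\prod_k\frac1{1-\theta_k}.
\]
We use induction on $m$, the case $m=0$ being trivial. Separating the terms with $i_m=0$ gives
\[
(1-\theta_1\cdots\theta_m)\,Y_m=\sum_{k=1}^m\ \prod_{i\ne k}\frac{a_i-\theta_ia_k}{(a_i-a_k)(1-\theta_i)}.
\]
It remains to see that
\[
1-\sum_{k=1}^m(1-\theta_k)\prod_{i\ne k}\frac{a_i-\theta_ia_k}{a_i-a_k}=\theta_1\cdots\theta_m.
\]
The left side is the sum of the finite residues of $z^{-1}\prod_i(a_i-\theta_iz)/(a_i-z)$, and the right side is its coefficient of $z^{-1}$ at infinity.
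\end{proof}

By \eqref{eq:mirror}, the lemma also gives
\[
\Omega\Bigl(\sum_J\alpha^{\Sigma J}g_J\Bigr)=\prod_{k>m}\frac{E_k(E_k-Qx_k)}{v_{kk}}\prod_{m<i<j}\frac{\alpha u_{ij}}{v_{ij}}.
\]
Here we used that substituting $\bar x,\bar y$ and interchanging $\alpha$ with $\beta$ turns $u$ into $v/(E(x)E(y))$, and $v$ into $u/(E(x)E(y))$.

Let $Z(\varphi,\psi)=\sum_{m=0}^nR^m\sum_{I,J}Z_{I,J}(\varphi,\psi)$, and set $G=RE^{l-1}(1+Px)\varphi$ and $H=(E-Qx)\psi$. We first symmetrise within each of the two groups of variables, and then sum over the set $T$ of variables in the first group. It follows that $Z(\varphi,\psi)$ is the constant term of
\begin{equation}\label{eq:subsets}
\sum_{T\subseteq\{1,\dots,n\}}\ \prod_{i\in T}\frac{G_i}{u_{ii}}\prod_{j\notin T}\frac{E_jH_j}{v_{jj}}\prod_{\substack{i<j\\ i,j\in T}}\frac{\beta v_{ij}}{u_{ij}}\prod_{\substack{i<j\\ i,j\notin T}}\frac{\alpha u_{ij}}{v_{ij}}\prod_{\substack{i\in T\\ j\notin T}}\frac{\sigma(x_i,x_j)}{x_i-x_j}.
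\end{equation}

\subsection{Transformation into a determinant}

Let $\xi=x/E$, so that $x=\xi/(1-M\xi)$, $E=1/(1-M\xi)$ and $E-Qx=E(1-Q\xi)$.

\begin{lemma}\label{lem:det}
We have
\[
Z(\varphi,\psi)=\det_{0\le i,j\le n-1}\Bigl(\alpha^j\delta_{i,j}+R\,[\xi^i]\,\frac{E^{l-2}(1+Px)\,\varphi(x)}{(1-Q\xi)\,\psi(x)}\,(1+\beta x)^j\Bigr).
\]
\end{lemma}

\begin{proof}
For a given $T$, put $z_i=1+\beta x_i$ if $i\in T$ and $z_i=\alpha\xi_i$ otherwise. Then
\[
z_i-z_j=\begin{cases}\beta(x_i-x_j),&i,j\in T,\\ \alpha(x_i-x_j)/(E_iE_j),&i,j\notin T,\\ \sigma(x_i,x_j)/E_j,&i\in T,\ j\notin T.\end{cases}
\]
By linearity in the rows and the Vandermonde determinant, \eqref{eq:subsets} equals $\prod_{i<j}u_{ij}v_{ij}$ times
\[
\prod_{i<j}\frac1{x_i-x_j}\ \det_{1\le i,j\le n}\Bigl(\frac{G_i\,(1+\beta x_i)^{n-j}}{\prod_{k=1}^nu(x_i,y_k)}+\frac{E_i^nH_i\,(\alpha\xi_i)^{n-j}}{\prod_{k=1}^nv(x_i,y_k)}\Bigr),
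\]
evaluated at $y_k=x_k$. For independent $y_k$, the determinant is antisymmetric in the $x_i$, so the displayed expression is a power series in all $2n$ variables. To find its constant term, we may therefore first set all $y_k=0$. The two denominators become $1$ and $E_i^n$.

Next, we divide row $i$ by $H_i$, drop $\prod_{i<j}u_{ij}v_{ij}$, and replace $x_i-x_j$ by $\xi_i-\xi_j$. Each of these operations multiplies the expression by a series with constant term $1$. Finally, for any power series $F_0,\dots,F_{n-1}$, the Cauchy--Binet formula shows that the constant term of $\det(F_{n-j}(\xi_i))/\prod_{i<j}(\xi_i-\xi_j)$ is $\det([\xi^i]F_j)_{0\le i,j\le n-1}$.
\end{proof}

\section{Weighted Enumeration of Column Strict Shifted Plane Partitions}\label{sec:csspp}

We use the usual lattice path model, see \cite[Section~3.1]{HonA}. Row $i$ of $\pi\in\CSSPP_{n,l-1}$ becomes a path with left and up steps from $(\lambda_i-1,0)$ to $(0,\lambda_i+l-2)$. For $j>i$, the part $\pi_{i,j}$ becomes the left step that ends in $(j-i-1,\pi_{i,j}-1)$. This is a bijection onto the nonintersecting families that join $(s,0)$ to $(0,s+l-1)$ for all $s$ in some subset $S$ of $\{0,\dots,n-1\}$. Let $L_d$ be the diagonal consisting of the points $(t,t+d)$. A part satisfies $\pi_{i,j}=j-i+d$ exactly if its step ends on $L_d$. The parts $\pi_{i,i}$ are at least $l$, so they do not contribute to $\mu_d$, $p_d$ or $q_d$.

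Fix $0\le b\le l-2$. We give a left step at height $e\le b$ the weight $Q_e$, where $Q_0=Q$. Any other left step that ends on $L_d$ has weight $M$ if $d\le b$, weight $N_d$ if $b<d\le l-1$, and weight $\beta$ if $d\ge l$.

A path from $(i,0)$ to $(0,j+l-1)$ meets $L_b$ in a unique point $(t,t+b)$. Before this point, it has $i-t$ left steps at arbitrary heights between $0$ and $t+b$. Their generating function is
\[
[\xi^{i-t}]\,\frac{1}{(1-M\xi)^t\prod_{e=0}^b(1-Q_e\xi)}=[\xi^i]\,\frac{x^t}{\prod_{e=0}^b(1-Q_e\xi)}.
\]
After this point, the path makes one step onto each of $L_{b+1},\dots,L_{j+l-1}$, and $t$ of these are left steps, all at heights greater than $b$. Summing over $t$, we find that the generating function of a single path is
\begin{equation}\label{eq:path}
B_{i,j}=[\xi^i]\,\frac{\prod_{d=b+1}^{l-1}(1+N_dx)}{\prod_{e=0}^b(1-Q_e\xi)}\,(1+\beta x)^j.
\end{equation}

By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85}, the families belonging to $S$ have the generating function $\det(B_{i,j})_{i,j\in S}$. Moreover, $|S|=r(\pi)$ and $\binom n2-\Sigma S=\inv(\pi)-q_1(\pi)$. Expanding into principal minors, we conclude that
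\begin{equation}\label{eq:cssppdet}
\det_{0\le i,j\le n-1}\bigl(\alpha^j\delta_{i,j}+R\,B_{i,j}\bigr)=\sum_{\pi\in\CSSPP_{n,l-1}}R^{r(\pi)}\alpha^{\inv(\pi)-q_1(\pi)}\cdot(\text{product of the step weights of }\pi).
\end{equation}
From now on, we set $\beta=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=0$, $N_{d_0}=P$ and $N_{d_e}=P_e$ for $1\le e\le K$, and let all other $N_d$ be $M$. By \eqref{eq:path}, the determinant in \eqref{eq:cssppdet} is that of Lemma~\ref{lem:det} with $\varphi=\prod_{e}\bigl((1+P_ex)/E\bigr)$ and $\psi=1$. Comparing the coefficients of $R^m$ and using \eqref{eq:left}, we obtain
\[
\sum_{r(A)=m}\alpha^{\inv-q}M^{\mu}P^{p}Q^{q}\prod_{e=1}^K\Bigl(\frac{P_e}M\Bigr)^{\kappa_e}
=\sum_{r(\pi)=m}\alpha^{\inv-q_1}M^{\mu_{d_0}}P^{p_{d_0}}Q^{q_1}\prod_{e=1}^K\Bigl(\frac{P_e}M\Bigr)^{p_{d_e}}.
\]
This is the first assertion. The second follows from $(m-2)(n-m)\le\lfloor(n-2)^2/4\rfloor$.
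\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Take $b=K$ and $N_d=P$, and let all other $N_{d'}$ be $M$. The product of the step weights of $\pi$ is then $M^{\mu_d}P^{p_d}Q^{q_1}\prod_{e=1}^K(Q_e/M)^{q_{e+1}}$. The determinant in \eqref{eq:cssppdet} is that of Lemma~\ref{lem:det} with $\varphi=1$ and $\psi=\prod_{e=1}^K(E-Q_ex)=E^K\prod_{e=1}^K(1-Q_e\xi)$. We compare the coefficients of $R^m$ and use \eqref{eq:right}.
\end{proof}

\section{The Remaining Range}\label{sec:range}

If we only record which of the $p_d$ vanish, then no restriction on $n$ and $l$ is needed, and the proof is a simple sieve.

\begin{theorem}
Let $n\ge1$ and $l\ge2$, and let $d_0,\dots,d_{l-2}$ be a permutation of $1,\dots,l-1$. Let $C(A)$ be the set of those $e$ for which the $e$th central column of $A$ has a nonzero entry, and let $C(\pi)=\{1\le e\le l-2\mid p_{d_e}(\pi)>0\}$. Then $(\mu,r,p,q,\inv,C)$ on $\AST_{n,l}$ is distributed like $(\mu_{d_0},r,p_{d_0},q_1,\inv,C)$ on $\CSSPP_{n,l-1}$.
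\end{theorem}

\begin{proof}
Fix a subset of $\{1,\dots,l-2\}$ of size $k$, and consider the objects for which $C$ avoids it. Deleting the $k$ zero columns identifies these trapezoids with $\AST_{n,l-k}$ and preserves the other five statistics. On the plane partitions, we set the corresponding $k$ weights $N_{d_e}$ equal to $0$ in \eqref{eq:path} with $b=0$. This turns \eqref{eq:cssppdet} into the determinant for $l-k$. The two generating functions agree by the case $K=0$ of Theorem~\ref{thm:main}, and inclusion--exclusion gives the result.
\end{proof}

Finally, we show that \eqref{eq:hyp} cannot be omitted. Let $n=4$, $m=3$ and $K=1$, so that \eqref{eq:hyp} requires $l\ge4$, and take $l=3$ instead. Consider the trapezoids with $(\mu,r,p,q,\inv)=(1,3,1,0,1)$. Every path has at most one up step, and there are six such trapezoids. The levels of the up steps of the paths $3,2,1$ are
\[
(0,1,1),\quad(1,0,1),\quad(1,2,0),\quad(\ast,1,0),\quad(\ast,2,0),\quad(\ast,3,0),
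\]
where $\ast$ stands for a path without an up step. Only the third and the fourth have $\kappa_1=1$. For $d_0=2$ and $d_1=1$, the corresponding plane partitions are
\[
\begin{array}{cccc}6&6&a&5\\ &5&b&c\\ &&3\end{array}\qquad\text{with }(a,b)\in\{(6,5),(6,4),(5,4)\}\text{ and }c\in\{2,3\},
\]
and three of them have $p_1=1$. So the bound in Theorem~\ref{thm:main} is sharp in this case. It remains open to find a natural modification of the statistics $\kappa_e$ that, together with $p$, matches $(p_1,\dots,p_{l-1})$ for all $n$ and $l$.

\begin{thebibliography}{MRR83}

\bibitem[ABF20]{ABF20} A.~Ayyer, R.~E. Behrend and I.~Fischer. Extreme diagonally and antidiagonally symmetric alternating sign matrices of odd order. \emph{Adv. Math.} 367 (2020), 107125.

\bibitem[BDZ12]{BDZ12} R.~E. Behrend, P.~Di Francesco and P.~Zinn-Justin. On the weighted enumeration of alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 119 (2012), 331--363.

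\bibitem[BDZ13]{BDZ13} R.~E. Behrend, P.~Di Francesco and P.~Zinn-Justin. A doubly-refined enumeration of alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 120 (2013), 409--432.

\bibitem[BH95]{BH95} M.~Bousquet-M\'elou and L.~Habsieger. Sur les matrices \`a signes alternants. \emph{Discrete Math.} 139 (1995), 57--72.

\bibitem[Fis19]{Fis19} I.~Fischer. A constant term approach to enumerating alternating sign trapezoids. \emph{Adv. Math.} 356 (2019), 106792.

\bibitem[Fis23]{Fis23} I.~Fischer. Bounded Littlewood identity related to alternating sign matrices. arXiv:2301.00175.

\bibitem[FSA23]{FSA23} I.~Fischer and F.~Schreier-Aigner. The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics. \emph{Adv. Math.} 413 (2023), 108831.

\bibitem[GV85]{GV85} I.~Gessel and G.~Viennot. Binomial determinants, paths, and hook length formulae. \emph{Adv. Math.} 58 (1985), 300--321.

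\bibitem[H\"on20]{HonA} H.~H\"ongesberg. A fourfold refined enumeration of alternating sign trapezoids. arXiv:2006.13388.

\bibitem[H\"on21]{HonB} H.~H\"ongesberg. Weight-preserving bijections between integer partitions and a class of alternating sign trapezoids. arXiv:2102.07555.

\bibitem[Lin73]{Lin73} B.~Lindstr\"om. On the vector representations of induced matroids. \emph{Bull. London Math. Soc.} 5 (1973), 85--90.

\bibitem[MRR83]{MRR83} W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr. Alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 34 (1983), 340--359.

\end{thebibliography}

\end{document}
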